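\documentclass[reqno]{amsart}
\usepackage{amssymb}

\begin{document}
\centerline{\LARGE \bf On Congruent Packings and Coverings}
\smallskip
\centerline{\LARGE \bf by Regular Simplices}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\parbox{11.5cm}{\noindent{\bf Abstract.} For $n\ge 3$, we show that every covering of $n$-dimensional space by congruent regular simplices has density at least $1+c/n$, and every packing has density at most $1-c/n$, where $c>0$ is absolute. The orientations are unrestricted. For regular tetrahedra we obtain the explicit bounds $1+10^{-15}$ and $1-10^{-15}$.}}

\vspace{1cm}
\section{Introduction}

\bigskip
Equilateral triangles tile the plane, and for many centuries it was believed, on Aristotle's authority, that regular tetrahedra tile space. They do not: five of them around a common edge leave a gap of about $7.36^\circ$. For the history, see \cite{LZ}. Hilbert's 18th problem asks how densely they can be packed. Xue and Zong \cite{XZ} begin their paper with this question and with its companion, how thinly they can cover.

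Both questions make sense in every dimension. The regular simplex $T_n$ has dihedral angle $\alpha_n=\arccos (1/n)$. For $n\ge 3$ this is an irrational multiple of $\pi$ (\cite{Ni}, Corollary 3.12), so no tiling exists. But $\alpha_n$ tends to the dihedral angle of the cube, and the simplices of a packing or covering need not share any faces. Thus it is not clear how large a loss the angles force.

Let $W_n$ be the unit cube centered at the origin. For a family $\mathcal{K}$ of congruent copies of a convex body, consider the ratio
$$\ell^{-n}\sum_{K\in\mathcal{K}}{\rm vol}(K\cap \ell W_n).$$
The density of a covering is its lower limit as $\ell\to\infty$, and the density of a packing is its upper limit. Write $\theta^c$, $\theta^t$ and $\theta^l$ for the least density of a covering by congruent copies, by translates and by lattice translates, and $\delta^c$ for the greatest density of a packing by congruent copies. Then
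$$\delta^c\le 1\le \theta^c\le\theta^t\le\theta^l .$$

The published lower bounds for coverings by simplices all forbid rotations. Xue and Zong \cite{XZ} proved that
$$\theta^l(T_n)\ge 1+2^{-3n-7}.$$
Fu, Xue and Zong \cite{FXZ} improved this in dimensions three and four. Li, Fu and Zhang \cite{LFZ} showed that $\theta^t(T_3)\ge 1+\sqrt2/1152$, and Xue \cite{Xu} has recently proved that $\theta^l(T_3)=125/63$. The argument of \cite{XZ} rests on the fact that two overlapping translates of a simplex meet in a smaller homothetic simplex, which fails for rotated copies.

When rotations are allowed, we have
$$\theta^c(T_3)\le {9\over 8}\qquad\mbox{and}\qquad {4000\over 4671}\le \delta^c(T_3)\le 1-2.6\times 10^{-25},$$
by Conway and Torquato \cite{CT}, Chen, Engel and Glotzer \cite{CEG}, and Gravel, Elser and Kallus \cite{GEK}, respectively. Rogers' theorem \cite{Ro} gives $\theta^c(T_n)=O(n\log n)$. We know of no earlier quantitative lower bound for $\theta^c(T_n)$ in any dimension $n\ge3$, and of no quantitative upper bound for $\delta^c(T_n)$ when $n\ge 4$.

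The results of this paper are the following.

\medskip\noindent
{\bf Theorem 1.} {\it There is an absolute constant $c>0$ such that, for every $n\ge 3$,}
$$\theta^c(T_n)\ge 1+{c\over n}\qquad\mbox{\it and}\qquad \delta^c(T_n)\le 1-{c\over n}.$$

\medskip\noindent
{\bf Theorem 2.} {\it For regular tetrahedra,}
$$\theta^c(T_3)\ge 1+10^{-15}\qquad\mbox{\it and}\qquad \delta^c(T_3)\le 1-10^{-15}.$$

\medskip
So the exponentially small excess in \cite{XZ} can be replaced by $c/n$, for all congruent coverings and not only for lattices.

The idea of looking for a deficit of solid angle in small balls near an edge, and of passing through several scales, comes from \cite{GEK}. Two further ingredients are used here. For Theorem 1, analytic continuation in the radius shows that wedges which nearly tile a ball have angles which nearly add up to a full angle, with a linear bound on the error. Gaussian averaging then makes all constants independent of $n$. For Theorem 2, the Gauss--Bonnet formula provides an explicit substitute for the continuation.

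These bounds are probably far from the truth. We expect that $\theta^c(T_n)\to\infty$ and $\delta^c(T_n)\to 0$, but we prove neither this nor a gap independent of $n$. The constant $c$ is not computed, and the two planar conjectures recalled in \cite{XZ} are not settled here.

\vspace{0.5cm}
\section{Sums of Wedges}

\bigskip
We need two standard facts on subanalytic sets (see \cite{BM} and \cite{Hi}). First, projections of relatively compact semianalytic sets are subanalytic, and the difference of two subanalytic sets is subanalytic. Second, if $q$ lies in the closure of a subanalytic set $S$, there is a real analytic arc $q(t)$, $|t|<1$, with $q(0)=q$ and $q(t)\in S$ for $0<t<1$. This is the {\it curve selection lemma}.

Inequalities of the following kind are known in the theory of analytic families (compare \cite{RY}). We include the short proof.

\medskip\noindent
{\bf Lemma 1.} {\it Let $P$ be a compact box in a Euclidean space, and let $F$ be real analytic on a neighborhood of $P\times[0,1]$. Then there is a constant $C$ such that, for all $p\in P$,}
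$$|F(p,0)|\le C\max_{1/2\le\lambda\le 1}|F(p,\lambda)|.$$

\medskip\noindent
{\bf Proof.} Let $S$ be the set of $(p,\varepsilon)\in P\times(0,1]$ such that
$$|F(p,\lambda)|<\varepsilon|F(p,0)|\quad\mbox{for all }\lambda\in[1/2,1].\eqno(1)$$
Its complement in $P\times(0,1]$ is a projection of a relatively compact semianalytic set, so $S$ is subanalytic. If the lemma fails, the closure of $S$ contains a point $(p_0,0)$. Choose an analytic arc $(p(t),\varepsilon(t))$ which starts there and lies in $S$ for $t>0$.

The function $F(p(t),\lambda)$ is analytic near $\{0\}\times[0,1]$, and by (1) it is not identically zero. Hence, for some $k\ge0$,
$$F(p(t),\lambda)=t^kG(\lambda)+O(t^{k+1})$$
uniformly in $\lambda\in[0,1]$, where $G$ is analytic and not identically zero. Divide (1) by $t^k$ and let $t\to0$. Since $\varepsilon(0)=0$, we find that $G$ vanishes on $[1/2,1]$, a contradiction. \hfill{$\square$}

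\medskip
Fix $\rho\in[-1/3,0]$. By a {\it piece} in $\mathbb{E}^D$ we mean the whole space, a half-space $\{{\bf h}:\langle\nu,{\bf h}\rangle+b\ge0\}$, or a {\it wedge}
$$\{{\bf h}:\ \langle\nu,{\bf h}\rangle+b\ge0,\ \langle\nu',{\bf h}\rangle+b'\ge0\},$$
where $\nu,\nu'$ are unit vectors and $\langle\nu,\nu'\rangle=\rho$. The numbers $b,b'$ are its {\it offsets}. Its {\it angle} $\omega$ is $1$, $1/2$ or $\arccos(-\rho)/2\pi$, respectively. Let $B_D$ be the unit ball of $\mathbb{E}^D$.

\medskip\noindent
{\bf Lemma 2.} {\it For every positive integer $M$ there is $c_M>0$ with the following property. Let $\rho\in[-1/3,0]$, $D\le 2M$ and $m\le M$, and let $P_1,\ldots,P_m$ be pieces in $\mathbb{E}^D$ with all offsets in $[-1/4,1/4]$. Then}
$$\int_{B_D}\Big|\sum_{j}{\bf 1}_{P_j}({\bf h})-1\Big|\,d{\bf h}\ge c_M\Big|\sum_j\omega(P_j)-1\Big|.$$

\medskip\noindent
{\bf Proof.} Multiplying all pieces by $\mathbb{E}^{2M-D}$ increases the integral by at most a factor depending on $M$. So we may assume that $D=2M$. We may also fix the number of pieces of each kind.

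The fraction of $B_{2M}$ lying in a wedge with offsets $b,b'$ depends only on $(b,b',\rho)$. It is the integral of the polynomial ${M\over\pi}(1-|{\bf u}|^2)^{M-1}$ over the part of the unit disk in a planar wedge. If $|b|,|b'|\le1/2$, the squared distance from the origin to the apex is
$${{b^2+b'^2-2\rho bb'}\over{1-\rho^2}}\le{1\over{2(1-|\rho|)}}\le{3\over4}.$$
The region is then bounded by two segments and a circular arc whose endpoints depend analytically on $(b,b',\rho)$. By Green's formula, the fraction is analytic on a neighborhood of this range. The same holds for a half-space with $|b|\le 1/2$.

Let $p$ be the list consisting of $\rho$ and all the offsets. Multiply every offset by $2\lambda$, add up the resulting fractions and subtract one. This defines a function $F(p,\lambda)$ to which Lemma 1 applies, and which does not depend on the positions of the normals. We have $F(p,0)=\sum\omega(P_j)-1$. For $\lambda>0$, the value $F(p,\lambda)$ is the mean of $\sum{\bf 1}_{P_j}-1$ over the ball of radius $1/(2\lambda)$. Therefore, for $1/2\le\lambda\le1$,
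$$|F(p,\lambda)|\le{{4^M}\over{{\rm vol}(B_{2M})}}\int_{B_{2M}}\Big|\sum_j{\bf 1}_{P_j}-1\Big|,$$
and Lemma 1 finishes the proof. \hfill{$\square$}

\vspace{0.5cm}
\section{Packings and Coverings by Simplices}

\bigskip
It is enough to treat periodic families. Given a covering, keep the members which meet a large cube and repeat them with the period of that cube. Given a packing, do the same with the members contained in the cube. For suitable cubes, the resulting periodic coverings or packings approach the original density.

Let $\mathcal{K}$ be any periodic, locally finite family of congruent regular simplices, and let $N({\bf x})$ be the number of members containing ${\bf x}$. Write ${\bf M}(f)$ for the mean of a periodic function $f$, and put
$$\theta={\bf M}(N),\qquad \eta={\bf M}(|N-1|).$$
For a covering $\eta=\theta-1$, and for a packing $\eta=1-\theta$. We shall prove that $\eta\ge c/n$ for every such family. Since $\eta\ge|\theta-1|$, we may assume that $1/2\le\theta\le2$.

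In this section we scale the simplices to have inradius $n$. For $K\in\mathcal{K}$, let $y_0^K,\ldots,y_n^K$ be the signed distances to its facet hyperplanes, positive inside $K$. Their gradients are unit vectors with mutual inner products $-1/n$, and their sum is $H=n(n+1)$. Put $m^K=\min_iy_i^K$.

Let $\Phi$ be the standard normal distribution function. For $s,\tau>0$ define
$$S_{s,\tau}({\bf x})=\sum_{K:\,m^K({\bf x})\ge-s}\ \ \sum_{i:\,y_i^K({\bf x})>s}\Phi\Big(-{{y_i^K({\bf x})}\over\tau}\Big)+\sum_{K:\,m^K({\bf x})<-s}\Phi\Big({{m^K({\bf x})}\over\tau}\Big).$$
This function is increasing in $\tau$. It bounds the probability that a Gaussian step of scale $\tau$ from ${\bf x}$ crosses one of the hyperplanes occurring in the sums.

\medskip\noindent
{\bf Lemma 3.} {\it Let $n\ge3$ and $0<s\le1/2$.}

(i) {\it The set of ${\bf x}$ for which some $K$ has $m^K({\bf x})\ge-s$ and $y_i^K({\bf x})\le s$ for at least three indices $i$ has density at most $8s^3$.}

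(ii) {\it The set of ${\bf x}$ for which some $K$ contains ${\bf x}$ and has $y_i^K({\bf x})\le s$ for at least two indices $i$ has density at least $s^2/16-\eta$.}

(iii) {\it We have ${\bf M}(S_{s,\tau})\le4\int_s^\infty e^t\,\Phi(-t/\tau)\,dt$.}

\medskip\noindent
{\bf Proof.} Measure volumes relative to ${\rm vol}(K)$. If a set of relative volume $v$ is attached to each member, the mean number of these sets containing a point is $\theta v$. The set $\{y_i^K\ge t_i\mbox{ for all }i\}$ is empty or homothetic to $K$, and its relative volume is $\Psi(\sum t_i)$, where
$$\Psi(t)=(1-t/H)_+^n.$$
For $k\le3$ and $t\ge-(n+1)s$ we have $|\Psi^{(k)}(t)|\le(n+1)^{-k}e^s$ wherever the derivative exists.

(i) For three given indices, the relative volume in question is, up to sign, a third difference of $\Psi$ with step $2s$. So the density is at most
$$\theta{{n+1}\choose3}{{(2s)^3e^s}\over{(n+1)^3}}\le8s^3.$$

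(ii) The points of $K$ at which $y_i^K\le s$ holds for two given indices and no others have relative volume
$$\Psi((n-1)s)-2\Psi(ns)+\Psi((n+1)s)\ge s^2\,{{n(n-1)}\over{H^2}}\,(1-s).$$
There are $H/2$ pairs, so the total is at least $s^2/8$. If $Z({\bf x})$ counts the members with the property in (ii), then ${\bf M}(Z)\ge s^2/16$. It remains to note that $Z\le{\bf 1}_{\{Z\ge1\}}+|N-1|$.

(iii) For $t\ge s$, the set $\{m^K\ge-s,\ y_i^K\ge t\}$ has relative volume $\Psi(t-ns)$, whose derivative is at most $e^t/(n+1)$ in absolute value. The set $\{m^K\ge-t\}$ has relative volume $(1+t/n)^n$, whose derivative is at most $e^t$. Hence each of the two sums has mean at most $\theta\int_s^\infty e^t\Phi(-t/\tau)\,dt$. \hfill{$\square$}

\medskip\noindent
{\bf Proof of Theorem 1.} Let ${\bf g}$ be a standard Gaussian vector in $\mathbb{E}^n$, and put
$$w_r({\bf x})={\bf E}\,|N({\bf x}+r{\bf g})-1|.$$
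Then ${\bf M}(w_r)=\eta$ for every $r>0$. We shall find a set of density bounded below on which $w_r$ is at least of order $1/n$, for one of boundedly many scales $r$.

\medskip\noindent
{\bf Step 1. Choice of constants.} Let $p_0>0$ be the least probability that two jointly Gaussian standard variables, with correlation in $[-1/3,0]$, both exceed $1$. Fix an integer $M\ge4/p_0$ and a number $R>2$ with $2M\Phi(-R/2)\le1/8$. Put $J=2M+1$. For a small $s>0$, let
$$\sigma=s^{1.1},\qquad \tau=s^{1.2},\qquad r_j=\tau(4R)^{-j}\quad(1\le j\le J),\qquad u=r_J/4.$$
The $J$ intervals $(r_j/4,\,Rr_j]$ are disjoint and lie in $(0,\sigma]$.

Call ${\bf x}$ {\it good} if the following four conditions hold.

\smallskip
(a) Every $K$ with $m^K({\bf x})\ge-s$ has $y_i^K({\bf x})\le s$ for at most two indices.

(b) $S_{s,\sigma}({\bf x})\le p_0/2$ and $S_{\sigma,\tau}({\bf x})\le1/8$.

(c) $w_\sigma({\bf x})\le1$.

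(d) Some $K$ contains ${\bf x}$ and has $y_i^K({\bf x})\le u$ for two indices.

\smallskip\noindent
By Lemma 3(iii), both sums in (b) have mean at most $4\int_{s^{-0.1}}^\infty e^t\Phi(-t)\,dt=o(s^3)$, uniformly in $n$. By Lemma 3(i) and Markov's inequality, (a) and (b) therefore hold outside a set of density $9s^3$ when $s$ is small. Since $u^2$ is a constant multiple of $s^{2.4}$, we can fix an absolute constant $s$ for which this is true and $9s^3\le u^2/64$.

If $\eta\ge u^2/128$, there is nothing to prove. Otherwise, (c) fails on a set of density at most $\eta$, and Lemma 3(ii) shows that the good points have density at least
$${{u^2}\over{16}}-{{u^2}\over{64}}-2\eta\ge{{u^2}\over{32}}.\eqno(2)$$

\medskip\noindent
{\bf Step 2. Choice of a scale.} Fix a good point ${\bf x}$, and call $K$ {\it near} if $m^K({\bf x})\ge-\sigma$. By (a), a near member has at most two values $y_i^K({\bf x})\le s$, and these are at least $-\sigma$. By (b), it contains ${\bf x}+\sigma{\bf g}$ with probability at least $p_0-p_0/2$. By (c), the sum of these probabilities is at most $2$. So there are at most $M$ near members.

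Among the numbers $|y_i^K({\bf x})|$ with $K$ near, at most $2M$ are less than or equal to $\sigma$. Hence there is $r\in\{r_1,\ldots,r_J\}$ such that none of these numbers lies in $(r/4,\,Rr]$.

For each $K$ with $m^K({\bf x})\ge-r/4$, put
$$P_K=\{{\bf h}:\ y_i^K({\bf x}+r{\bf h})\ge0\ \mbox{ for all $i$ with }|y_i^K({\bf x})|\le r/4\}.$$
These are at most $M$ pieces with $\rho=-1/n$ and offsets in $[-1/4,1/4]$. By (d), at least one is a wedge. Let $N_0=\sum{\bf 1}_{P_K}$. It depends only on the projection of ${\bf h}$ to the span $V$ of the normals of the pieces, and $\dim V\le2M$.

\medskip\noindent
{\bf Step 3. Removal of the other facets.} Consider all pairs $(K,i)$ with $K$ near and $|y_i^K({\bf x})|>r/4$. For each member which is not near, add one pair $(K,i)$ with $y_i^K({\bf x})=m^K({\bf x})$. Let $G$ be the set of ${\bf h}$ such that $y_i^K({\bf x}+r{\bf h})$ has the same sign as $y_i^K({\bf x})$ for all these pairs. Then
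$$N({\bf x}+r{\bf h})=N_0({\bf h})\quad\mbox{for }{\bf h}\in G.\eqno(3)$$
The set $G$ is convex. By the choice of $r$, it contains the ball of radius $2$ about the origin. Since $2r\le\tau$, we also have
$${\bf P}(2{\bf g}\notin G)\le2M\Phi(-R/2)+S_{\sigma,\tau}({\bf x})\le1/4.$$

Write ${\bf g}={\bf g}_1+{\bf g}_2$ with ${\bf g}_1\in V$ and ${\bf g}_2\in V^\perp$. The vector $-{\bf g}_1+{\bf g}_2$ has the same distribution as ${\bf g}$. So with probability at least $1/2$ both $2(\pm{\bf g}_1+{\bf g}_2)$ lie in $G$, and then $2{\bf g}_2\in G$. The event $2{\bf g}_2\in G$ is independent of ${\bf g}_1$. If it occurs and $|{\bf g}_1|\le1$, then ${\bf g}$ is the midpoint of two points of $G$, so ${\bf g}\in G$. By (3) and Lemma 2,
$$w_r({\bf x})\ge{1\over2}\,{\bf E}\Big[|N_0({\bf g}_1)-1|\,{\bf 1}_{\{|{\bf g}_1|\le1\}}\Big]\ge c_1\Big|\sum_K\omega(P_K)-1\Big|,\eqno(4)$$
where $c_1={1\over2}(2\pi)^{-M}e^{-1/2}c_M$ is absolute.

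\medskip\noindent
{\bf Step 4. The deficit of angle.} Let $k$ be the number of wedges, so that $1\le k\le M$. Every other piece has angle $1$ or $1/2$. Hence
$$\Big|\sum_K\omega(P_K)-1\Big|\ge{1\over2}\,{\rm dist}\Big({{k\alpha_n}\over\pi},\,\mathbb{Z}\Big).$$
We have $k\alpha_n/\pi=k/2-k\arcsin(1/n)/\pi$. If $n\ge2M$, the last term lies between $1/(\pi n)$ and $1/4$, so the distance is at least $1/(\pi n)$. For the finitely many pairs $(n,k)$ with $3\le n<2M$, the distance is positive because $\alpha_n/\pi$ is irrational.

Thus (4) gives $\sum_jw_{r_j}({\bf x})\ge c_2/n$ at every good point, with $c_2>0$ absolute. Taking means and using (2), we get
$$J\eta\ge{{u^2}\over{32}}\cdot{{c_2}\over n}.$$
Since $J$ and $u$ are absolute constants, Theorem 1 follows. \hfill{$\square$}

\medskip\noindent
{\bf Remark 1.} The bound $\eta\ge c/n$ was proved for families which need be neither packings nor coverings. Thus allowing both gaps and overlaps does not bring regular simplices closer than $c/n$ to a tiling.

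\vspace{0.5cm}
\section{Packings and Coverings by Tetrahedra}

\bigskip
From now on the tetrahedra have unit edges. Their volume is $1/(6\sqrt2)$, their height is $\sqrt{2/3}$, and their dihedral angle is $\alpha=1.230959\ldots$. The solid angle at a vertex is $\omega_0=3\alpha-\pi=0.551285\ldots$.

Let $B({\bf z},r)$ denote an open ball. For a fixed center ${\bf z}$, let $\Omega_K(r)$ be the area of $K\cap\partial B({\bf z},r)$ divided by $r^2$.

\medskip\noindent
{\bf Lemma 4.} {\it Suppose that the closure of $B({\bf z},r)$ contains no vertex of the tetrahedron $K$, and that its boundary is tangent to no face or edge of $K$. Then $\Omega_K$ is continuously differentiable near $r$, and
$$(r\Omega_K(r))'\equiv2\sum_e\vartheta_e\pmod{2\pi}.$$
Here $e$ runs over the edges of $K$ at distance $s_e<r$ from ${\bf z}$, and}
$$|\vartheta_e-\alpha|\le-{1\over2}\log\Big(1-{{s_e^2}\over{r^2}}\Big).$$

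\medskip\noindent
{\bf Proof.} Project $K\cap\partial B({\bf z},r)$ radially to the unit sphere. We obtain a region of area $\Omega_K(r)$ bounded by circular arcs. Each arc lies on the boundary of a cap $\{{\bf u}:\langle\nu,{\bf u}\rangle\ge-b/r\}$, where $b$ is constant. Its geodesic curvature is
$$k_g=-{{b/r}\over{\sqrt{1-b^2/r^2}}}.$$
As $r$ increases, the arc moves outward with speed ${d\over{dr}}\arccos(-b/r)=k_g/r$. Hence $r\Omega_K'=\oint k_g$, and the Gauss--Bonnet formula gives
$$(r\Omega_K)'=\Omega_K+\oint k_g=2\pi\chi-\sum(\pi-\vartheta).$$
Here $\chi$ is the Euler characteristic of the region, and the sum is over its interior angles $\vartheta$. Each edge $e$ with $s_e<r$ produces two corners, which by symmetry have the same angle $\vartheta_e$. This proves the congruence.

The angle $\vartheta_e$ is the section of the dihedral angle by a plane whose normal makes an angle $\phi$ with $e$, where $\sin\phi=s_e/r$. Projection along $e$ carries this section to the normal section, contracting one direction by the factor $\cos\phi$. Under the maps ${\rm diag}(1,e^{-t})$, the polar angle $\psi$ of a ray changes at the rate $-{1\over2}\sin2\psi$. So the angle between two rays changes by at most $t$. Taking $t=-\log\cos\phi$ gives the estimate. \hfill{$\square$}

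\medskip\noindent
{\bf Proof of Theorem 2.} Let $\mathcal{K}$ be a periodic family as in Section 3, and suppose that $\eta\le10^{-15}$. We shall reach a contradiction. We measure the points on the edges of members by length, counted with multiplicity. The total length per unit volume is $36\sqrt2\,\theta>50.9$.

\medskip\noindent
{\bf Step 1. Edge points far from all vertices.} Call ${\bf z}$ {\it clean} if
$$\int_{B({\bf z},1)}|N-1|\le10^{-10}.$$
The set $X$ of points ${\bf x}$ with $\int_{B({\bf x},2)}|N-1|>10^{-10}$ has density at most ${{32\pi}\over3}10^{10}\eta<3.4\times10^{-4}$. A member containing a point which is not clean lies in $X$, and ${\bf M}(N{\bf 1}_X)\le{\bf M}({\bf 1}_X)+\eta$. So these members form a fraction less than $0.001$ of the family.

By the Brunn--Minkowski inequality, ${\rm vol}(K\cap B({\bf p},0.8))$ is a log-concave function of ${\bf p}\in K$. It is therefore least at a vertex, where it equals $\omega_0(0.8)^3/3$. If $24$ members met $B({\bf z},0.012)$, their total volume in $B({\bf z},0.812)$ would exceed the volume of that ball by more than $0.01$. So for a clean ${\bf z}$ at most $23$ members meet $B({\bf z},0.012)$.

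Let ${\bf v}$ be a vertex such that $B({\bf v},0.006)$ contains a clean point. At most $23$ members meet this ball. Each has at most three edges meeting it, since opposite edges are $1/\sqrt2$ apart. So the edge length in the ball is at most $23\cdot3\cdot0.012=0.828$. There are four vertices for every six units of edge length. Hence the clean edge points at distance less than $0.006$ from some vertex form a fraction at most $0.552$ of the total length.

Call an edge point {\it good} if it is clean and its distance from every vertex of every member is at least $0.006$. The good points have length at least $0.447\cdot50.9>22$ per unit volume.

\medskip\noindent
{\bf Step 2. The neighborhood of a good point.} Put $r_0=0.00025$ and let ${\bf z}$ be good. We claim that:

\smallskip
(a) at most ten members meet $B({\bf z},2r_0)$, and each has at most two faces and at most one edge meeting this ball;

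(b) at most five edges meet $B({\bf z},r_0)$.

\smallskip
A point of a regular tetrahedron within distance $t$ of three face planes is within distance $3t$ of their common vertex. A point ${\bf p}\in K\cap B({\bf z},2r_0)$ is at distance more than $0.0055$ from the vertices. So at most two face planes of $K$ are within $t=0.0018$ of ${\bf p}$. Since $4r_0<t$, this proves the second part of (a). It also shows that $K$ contains at least the fraction $\alpha/2\pi$ of $B({\bf p},t)$. Now
$${{11\alpha}\over{2\pi}}>2.15\qquad\mbox{and}\qquad\Big(1+{{2r_0}\over t}\Big)^3<2.09.$$
So eleven members would give $\int_{B({\bf z},t+2r_0)}|N-1|>0.06\cdot{{4\pi}\over3}t^3>10^{-10}$, which is impossible. This proves (a).

If ${\bf p}\in B({\bf z},r_0)$ lies on an edge of $K$, its distance from the two faces not containing that edge exceeds $0.00575\sqrt{2/3}>0.0046$. So $K$ contains the fraction $\alpha/2\pi$ of $B({\bf p},t')$, where $t'=0.0046$. Since
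$${{6\alpha}\over{2\pi}}>1.1754\qquad\mbox{and}\qquad\Big(1+{{r_0}\over{t'}}\Big)^3<1.1721,$$
six edges would give an excess volume greater than $0.003\cdot{{4\pi}\over3}t'^3>10^{-10}$. This proves (b).

\medskip\noindent
{\bf Step 3. A shell with a definite deficit.} Let $0=s_1\le\cdots\le s_k$ be the distances from ${\bf z}$ of the $k\le5$ edges meeting $B({\bf z},r_0)$, and put $s_{k+1}=r_0$. Let $q_1=\cdots=q_4=5/2$ and $q_5=8$. Choose the largest $a\le k$ with $s_{a+1}\ge q_as_a$; the index $a=1$ always qualifies. Put $s=s_{a+1}$. By maximality,
$$s\ge{{r_0}\over{q_{a+1}\cdots q_5}}.$$

For $3s/4<r<s$, exactly $a$ edges cross the sphere $\partial B({\bf z},r)$. One of them passes through ${\bf z}$, and the others satisfy $s_e/r\le4/(3q_a)$. Define the continuous function
$$G(r)=r\Big(\sum_{K}\Omega_K(r)-4\pi\Big).$$
By (a), at most $20$ radii in this interval are radii of tangency with a face. At all other radii, Lemma 4 gives
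$$|G'(r)|\ge2\,{\rm dist}(a\alpha,\pi\mathbb{Z})+(a-1)\log\Big(1-{{16}\over{9q_a^2}}\Big)\ge\gamma_a,$$
with the following lower bounds.
$$\begin{array}{c|ccccc}
a&1&2&3&4&5\\ \hline
{\rm dist}(a\alpha,\pi\mathbb{Z})&1.2309&0.6796&0.5512&1.3593&0.1283\\
\gamma_a&2.46&1.02&0.43&1.71&0.14\\
s/r_0&1/125&1/50&1/20&1/8&1
\end{array}$$
In every case $\gamma_as^2\ge1.5\times10^{-4}r_0^2$ and $3s/4\ge0.006r_0$.

The tangency radii divide $(3s/4,s)$ into at most $21$ intervals. On such an interval, of length $L$, the derivative $G'$ has constant sign, so the integral of $|G|$ is at least $\gamma_aL^2/4$. By the Cauchy--Schwarz inequality,
$$\int_{3s/4}^s|G(r)|\,dr\ge{{\gamma_a(s/4)^2}\over{4\cdot21}}>6.9\times10^{-15}.$$
Also $|G(r)|\le r\int_{S^2}|N({\bf z}+r{\bf u})-1|\,d{\bf u}$. Hence, for every good ${\bf z}$,
$$\int_{0.006r_0<|{\bf x}-{\bf z}|<r_0}{{|N({\bf x})-1|}\over{|{\bf x}-{\bf z}|}}\,d{\bf x}>6.9\times10^{-15}.\eqno(5)$$

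\medskip\noindent
{\bf Step 4. Averaging.} Integrate (5) over the good edge points of one period, and interchange the integrations. If ${\bf x}$ is within $r_0$ of a good point, then by (a) at most ten edges come within $r_0$ of ${\bf x}$. Along any line, the integral of $|{\bf x}-{\bf z}|^{-1}$ over the points ${\bf z}$ with $0.006r_0<|{\bf x}-{\bf z}|<r_0$ is greatest when the line is at distance $0.006r_0$ from ${\bf x}$. It is thus at most $2\,{\rm arccosh}(1/0.006)<12$. Therefore
$$10\cdot12\cdot\eta\ge22\cdot6.9\times10^{-15}.$$
This gives $\eta>1.2\times10^{-15}$, a contradiction, and Theorem 2 follows. \hfill{$\square$}

\medskip\noindent
{\bf Remark 2.} The numerical constants in this section have not been optimized.

\vspace{0.5cm}
\end{document}
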